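\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BG}{\mathcal{B}G}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\CGH}{\mathsf{CGH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\im}{\operatorname{Im}}
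\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sst}{\rightrightarrows}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{Existence of atlases for mapping stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping stack $\Map(\Y,\X)$ of any two topological stacks is
paratopological, and so has a classifying space. No local compactness is required of $\Y$.
We also determine the stacks $\Y$ for which $\Map(\Y,\X)$ is topological for every
topological stack $\X$. Over compactly generated spaces they are the quasi-compact stacks,
and over compactly generated Hausdorff spaces they are the stacks with a compact atlas.
If $\X$ is only paratopological, then $\Map(\Y,\X)$ still has a classifying space, but it
can fail to be paratopological. As an example, we show that the stack of principal
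$G$-bundles on a paracompact space $Y$, for $G$ a Lie group of positive dimension, is
topological only when $Y$ is compact.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The morphisms from a topological stack $\Y$ to a topological stack $\X$ form a stack
$\Map(\Y,\X)$. In this paper we show that this stack is always paratopological, and we find
the exact condition on $\Y$ under which it is topological for all $\X$.

The first statement applies to sources that are far from locally compact. For instance, $\Y$
can be any CW complex, a Banach or Fr\'echet manifold, a loop stack, the classifying stack
of a gauge group or a diffeomorphism group, or the quotient stack of any of these spaces by
a topological group.

Mapping stacks were studied for orbifolds by Chen \cite{Chen}, and for $\Y=S^1$ by Lupercio
and Uribe \cite{LuUr}. The general theory is due to Noohi. According to
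(\cite{Mapping}, Theorem 1.1), $\Map(\Y,\X)$ is topological if $\Y$ has a presentation
$[Y_1\sst Y_0]$ with $Y_0$ and $Y_1$ compact, and paratopological if they are locally compact.
Carchedi (\cite{Carchedi}, Theorems 2.8 and 2.9), working with Hausdorff spaces, removed
the hypotheses on $Y_1$. These are the strongest earlier results that we know of. Carchedi
also obtained a cartesian closed theory by passing to a finer Grothendieck topology. That
changes the mapping stacks, and his comparison with the ordinary ones again assumes a locally
compact atlas for $\Y$. For smooth versions with compact source, see \cite{RoVo}.

In the other direction, Noohi remarks in the section of \cite{Homotopytype} on homotopical
stacks that mapping stacks seem not to be topological in general, but that he has no
counterexample. Likewise, the introduction of \cite{Carchedi} says that the 2-category of
topological stacks appears to be neither complete nor cartesian closed.

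Two sites occur in this literature: the category $\CG$ of compactly generated spaces with no
separation axiom, and its full subcategory $\CGH$ of Hausdorff spaces. We treat both. Our
first result holds over either one; see Theorem \ref{T:para}.

\begin{thm}\label{T:1}
For all topological stacks $\X$ and $\Y$, the stack $\Map(\Y,\X)$ is paratopological. In
particular, it has a classifying space.
\end{thm}

For the existence of a genuine atlas the two sites give different answers. We call $\Y$
{\em quasi-compact} if every epimorphic family of maps from spaces to $\Y$ has a finite
epimorphic subfamily. For the quotient stack of a group action or of a Lie groupoid, this
just says that the orbit space is quasi-compact. The following combines
Theorems \ref{T:sufficient}, \ref{T:necessary1} and \ref{T:necessary2}.

\begin{thm}\label{T:2}
Let $\Y$ be a topological stack.
\begin{itemize}
\item[$\mathbf{i.}$] Over $\CG$, the stack $\Map(\Y,\X)$ is topological for every
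topological stack $\X$ if and only if $\Y$ is quasi-compact.
\item[$\mathbf{ii.}$] Over $\CGH$, the stack $\Map(\Y,\X)$ is topological for every
topological stack $\X$ if and only if $\Y$ has a compact atlas.
\end{itemize}
\end{thm}

The ``if'' in ($\mathbf{ii}$) is Carchedi's theorem, which is therefore optimal. The two
conditions are different: the quotient stack of a locally infinite tree by a cocompact action
of a discrete group satisfies the first and not the second (Example \ref{E:qc}).
Part ($\mathbf{i}$) includes quasi-compact atlases that are not Hausdorff, a case in which
the argument of \cite{Mapping} has a gap (see the footnote to \cite{Carchedi}, Theorem 2.5).

When $Y_0$ and $Y_1$ are locally compact, Noohi allows $\X$ to be merely paratopological
(\cite{Mapping}, Theorem 4.4). In $\S$\ref{S:Targets} we show that Theorem \ref{T:1} cannot
be extended in this way, although its homotopical consequence can.

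\begin{thm}\label{T:3}
If $\Y$ is topological and $\X$ is paratopological, then $\Map(\Y,\X)$ has a classifying
space. There are, however, a Hausdorff space $Y$ and a paratopological stack $\X$ such that
$\Map(Y,\X)$ is not paratopological.
\end{thm}

We do not determine the stacks $\Y$ for which $\Map(\Y,-)$ preserves paratopological stacks.

Lastly, in $\S$\ref{S:Example} we show that atlases fail to exist even for the most familiar
targets.

\begin{thm}\label{T:4}
Let $G$ be a nontrivial Hausdorff topological group. Then $\prod_{\bbN}\BG$ is not a
topological stack. Hence the 2-category of topological stacks is neither complete nor
cartesian closed. If $G$ contains a nonconstant path and $Y$ is paracompact, then
$\Map(Y,\BG)$ is topological if and only if $Y$ is compact.
\end{thm}

All of these results come down to a question of size. The stack $\Map(\Y,\X)$ has an atlas
when every family of maps is locally pulled back from a parameter space of bounded
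cardinality. This is a solution set condition, in the spirit of the weak exponentials of
topological spaces \cite{Rosicky, Low}. The earlier proofs rely on the paracompactness of
$T\times Y_0$ for paracompact $T$, which is not available for general $Y_0$. We replace it
by Lemma \ref{L:shrink}, which uses the paracompactness of $T$ alone.

\bigskip
\noindent{\bf Conventions.} A space is in $\CG$ if it has the final topology for all maps
into it from compact Hausdorff spaces. Unless one of them is specified, we fix either $\CG$
or $\CGH$, call its objects {\em spaces}, and consider stacks over it for the topology of
open covers. The words {\em compact}, {\em locally compact} and {\em paracompact} include the
Hausdorff axiom; {\em quasi-compact} does not. Products, fiber products and subspaces carry
the compactly generated topology. We use the following standard facts.
\begin{itemize}
\item[$\mathbf{K1.}$] Sums, quotients, open subsets and closed subsets of compactly generated
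spaces are compactly generated in their usual topologies.
\item[$\mathbf{K2.}$] If $K$ is compact, then $T\times K$ has the usual product topology.
\item[$\mathbf{K3.}$] If $q$ is a quotient map, then so is $q\times\id$.
\item[$\mathbf{K4.}$] Every space is a quotient of a sum of compact spaces.
\end{itemize}
For $N\subseteq T\times Y$ and $t\in T$ we write $N_t=\{y \mid (t,y)\in N\}$. The least
cardinal greater than $\kappa$ is $\kappa^+$. The one-point compactification of a discrete
set $\lambda$ is $\hat\lambda=\lambda\cup\{\infty\}$.

\section{Topological, paratopological and quasi-compact stacks}\label{S:Topological}

The first two subsections collect what we need from \cite{Homotopytype} and \cite{Mapping}.

\subsection{Atlases and cocycles}\label{SS:atlases}

An {\bf atlas} of a stack $\X$ is an epimorphism $X_0\to\X$ from a space; that is, every map
from a space to $\X$ lifts locally to $X_0$, up to 2-isomorphism. A stack is
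{\bf topological} if it has a representable diagonal and an atlas. It is then the quotient
stack of the groupoid $[X_1\sst X_0]$, where $X_1=X_0\times_{\X}X_0$.

Suppose that $f\colon Z\to\X$ lifts to $X_0$ on each member of an open cover $\{N_i\}$ of a
space $Z$. Comparing the lifts gives a {\bf cocycle} $\gamma_{ij}\colon N_i\cap N_j\to X_1$,
in which $\gamma_{ii}$ is the identity arrow of the $i$th lift. The cocycle determines $f$ up
to 2-isomorphism, and every cocycle defines a map to $\X$ (\cite{Homotopytype}, $\S$3). In
particular, $\X(Z)$ has only a set of isomorphism classes.

Let $\Z$ be a stack with representable diagonal, and let $E\to\Z$ be a map from a space. Its
{\bf image} $\im(E)\subseteq\Z$ is the full substack of maps that lift locally to $E$. It is a
topological stack, presented by $[E\times_{\Z}E\sst E]$.

\subsection{Paratopological stacks and classifying spaces}

\begin{defn}[\cite{Mapping}, Definition 2.3]\label{D:paratop}
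A stack $\X$ is {\bf paratopological} if the following hold.
\begin{itemize}
\item[$\mathbf{A1.}$] The diagonal of $\X$ is representable.
\item[$\mathbf{A2.}$] There is a map $A\to\X$ from a space such that every map from a
paracompact space to $\X$ lifts locally to $A$.
\end{itemize}
\end{defn}

A map of spaces is {\bf shrinkable} if it has a section onto which the source deformation
retracts fiberwise. Let $\X$ satisfy ($\mathbf{A1}$), and let $B\to\X$ be a map from a space.
This map is {\bf parashrinkable} if $B\times_{\X}T\to T$ is shrinkable for every $T\to\X$
with $T$ paracompact. We call $B$ a {\bf classifying space} of $\X$ if $B\times_{\X}T\to T$
is a weak equivalence for every map $T\to\X$ from a space.

\begin{prop}[\cite{Mapping}, Proposition 2.6]\label{P:classifying}
Every paratopological stack $\X$ receives a parashrinkable map from a space $B$, and $B$ is a
classifying space of $\X$.
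\end{prop}

Here $B$ is the Haefliger--Milnor classifying space of $[A\times_{\X}A\sst A]$. Its points
are separated by the barycentric coordinates and the transition functions, so it is Hausdorff
when the groupoid is. Thus the proposition applies over both sites.

\subsection{Quasi-compact stacks}\label{SS:qc}

\begin{defn}\label{D:qc}
A topological stack $\Y$ is {\bf quasi-compact} if, for every epimorphism
$\coprod_{i\in I}Z_i\to\Y$ with the $Z_i$ spaces, there is a finite $F\subseteq I$ such that
$\coprod_{i\in F}Z_i\to\Y$ is an epimorphism.
\end{defn}

Fix an atlas $\pi\colon Y_0\to\Y$. A {\bf transport} is a continuous map $g\colon V\to Y_0$,
defined on an open set $V\subseteq Y_0$, such that $\pi\circ g\cong\pi|_V$. An open set
$U\subseteq Y_0$ is {\bf full} if $U\to\Y$ is an epimorphism. Equivalently, every $y\in Y_0$
is carried into $U$ by some transport.

\begin{lem}\label{L:qc}
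The stack $\Y$ is quasi-compact if and only if every open cover of $Y_0$ has a finite
subfamily whose union is full.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, given an epimorphism $\coprod Z_i\to\Y$, cover $Y_0$ by open
sets on each of which $\pi$ lifts to some $Z_i$. Finitely many of these have a full union, and
the corresponding $Z_i$ form an epimorphic family.
\end{proof}

\begin{ex}\label{E:qc}
A stack with a quasi-compact atlas is quasi-compact. For an action groupoid or a Lie groupoid,
an open set is full exactly when it meets every orbit, and the projection to the orbit space
is open. In these cases $\Y$ is quasi-compact if and only if the orbit space is.

Now let a discrete group $\Gamma$ act on a Hausdorff space $Y_0$ that is not locally compact,
with quasi-compact orbit space. One can take $\mathbb{Z}*\mathbb{Z}$ acting on its
Bass--Serre tree, or the discrete group $\bbQ$ acting on the space $\bbQ$. Then
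$\Y=[Y_0/\Gamma]$ is quasi-compact but has no compact atlas. Indeed, if $K$ were one, the
covering space $K\times_{\Y}Y_0$ of $K$ would be locally compact, and its projection to $Y_0$
would have local sections. This would make $Y_0$ locally compact.
\end{ex}

For an open set $N\subseteq T\times Y_0$ and a transport $g\colon V\to Y_0$, put
$$N^g=\{(t,y)\in T\times V \mid (t,g(y))\in N\}.$$
This set is open, and $N^g\to T\times\Y$ lifts to $N$ by means of $\id\times g$. We need the
following form of the tube lemma.

\begin{lem}\label{L:tube}
Let $\Y$ be quasi-compact, let $T$ be a space, and let $N\subseteq T\times Y_0$ be open. Then
$W=\{t\in T\mid N_t\text{ is full}\}$ is open, and the sets $N^g$ cover $W\times Y_0$. In
particular, $N\cap(W\times Y_0)\to W\times\Y$ is an epimorphism.
\end{lem}

\begin{proof}
The formation of $W$ commutes with pullback along maps into $T$. To prove that it is open,
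we may therefore assume by ($\mathbf{K4}$) that $T$ is compact. Let $t\in W$. By
($\mathbf{K2}$), $N_t$ is a union of open sets $V_a$ such that $O_a\times V_a\subseteq N$ for
some open neighborhood $O_a$ of $t$. The $V_a$ form an epimorphic family over $\Y$, so
finitely many of them do. The intersection of the corresponding $O_a$ lies in $W$. The other
assertions follow from the description of full sets by transports.
\end{proof}

\section{Generalities on mapping stacks}\label{S:Generalities}

The {\bf mapping stack} is defined by $\Map(\Y,\X)(T)=\Hom(T\times\Y,\X)$. We refer to a
morphism $T\times\Y\to\X$ as a {\bf family} over $T$.

\begin{lem}[\cite{Mapping}, Lemma 4.1]\label{L:A1}
If $\Y$ is topological and $\X$ has a representable diagonal, then $\Map(\Y,\X)$ has a
representable diagonal.
\end{lem}

The proof in \cite{Mapping} uses only finite limits and mapping spaces, and applies over both
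sites (see also \cite{Carchedi}, Lemma 2.7).

\begin{lem}\label{L:restriction}
Let $\X$ and $\Y$ be topological stacks, and let $Y_0\to\Y$ be an atlas. Then the restriction
morphism $\Map(\Y,\X)\to\Map(Y_0,\X)$ is representable.
\end{lem}

\begin{proof}
Let $s,t\colon Y_1\to Y_0$ be the source and target maps, and let $Y_2$ be the space of
composable pairs of arrows. A family $T\times\Y\to\X$ amounts to an object $x$ of
$\X(T\times Y_0)$ and an isomorphism $s^*x\cong t^*x$ over $T\times Y_1$ that satisfies the
cocycle identity over $T\times Y_2$.

Fix a map $A\to\Map(Y_0,\X)$, given by $x\in\X(A\times Y_0)$. By Lemma \ref{L:A1} for $Y_1$,
the isomorphisms $s^*x\cong t^*x$ are represented by a space $I_1$ over $A$. By the same lemma
for $Y_2$, the two sides of the cocycle identity are maps from $I_1$ to a space $I_2$ of
isomorphisms. Their equalizer represents $A\times_{\Map(Y_0,\X)}\Map(\Y,\X)$.
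\end{proof}

\begin{defn}
Let $Y$ be a space and $\kappa$ a cardinal. A family $f\colon T\times Y\to\X$ is
{\bf $\kappa$-small} if it is isomorphic to the pullback of a family $A\times Y\to\X$ along a
map $T\to A$, where $A$ is a space with at most $\kappa$ points.
\end{defn}

\begin{lem}\label{L:small}
Let $\X$ and $\Y$ be topological stacks, let $Y_0\to\Y$ be an atlas, and let $\kappa$ be a
cardinal. There is a map $R\to\Map(\Y,\X)$ from a space with the following property: every
$T\to\Map(\Y,\X)$ whose restriction $T\times Y_0\to\X$ is $\kappa$-small lifts to $R$.
\end{lem}

\begin{proof}
Up to isomorphism, there is only a set of pairs consisting of a space $A$ with
$|A|\le\kappa$ and a family $A\times Y_0\to\X$. Summing over representatives gives a map
$A'\to\Map(Y_0,\X)$. Take $R=A'\times_{\Map(Y_0,\X)}\Map(\Y,\X)$, which is a space by
Lemma \ref{L:restriction}.
\end{proof}

Let $\Phi$ be a set of continuous functions $T\to[0,1]$. A subset $N\subseteq T\times Y$ is
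{\bf $\Phi$-saturated} if $N_t=N_{t'}$ whenever $\phi(t)=\phi(t')$ for all $\phi\in\Phi$.

\begin{lem}\label{L:descent}
Let $\X$ be a topological stack with atlas $X_0$, let $Y$ be a space, and let $\mu$ be an
infinite cardinal. There is a cardinal $\kappa$ such that a family $f\colon T\times Y\to\X$ is
$\kappa$-small as soon as the following hold.
\begin{itemize}
\item[$\mathbf{1.}$] The space $T\times Y$ is covered by at most $\mu$ open sets $N_i$, on
each of which $f$ lifts to $X_0$.
\item[$\mathbf{2.}$] (Required over $\CGH$ only.) All the $N_i$ are $\Phi$-saturated, for a
set $\Phi$ of at most $\mu$ continuous functions $T\to[0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Over $\CG$ put $\Phi=\emptyset$. Let $\gamma_{ij}$ be a cocycle for $f$ on $\{N_i\}$. Declare
$t\sim t'$ if $\phi(t)=\phi(t')$ for all $\phi\in\Phi$, and if, for all $i$ and $j$, the
partial functions $\gamma_{ij}(t,-)$ and $\gamma_{ij}(t',-)$ on $Y$ have the same domain and
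the same values. Let $q\colon T\to A$ be the quotient map. Then
$$|A|\le\kappa:=2^{\mu}\cdot(|X_1|+1)^{\mu\cdot|Y|}.$$
By ($\mathbf{K3}$), $q\times\id\colon T\times Y\to A\times Y$ is a quotient map. Each $N_i$
is a union of its fibers, and each $\gamma_{ij}$ is constant on fibers. So the $N_i$ descend
to an open cover of $A\times Y$, and the $\gamma_{ij}$ descend to a continuous cocycle
$\bar\gamma_{ij}$ on that cover. This cocycle defines a family over $A$ whose pullback is $f$.

Over $\CGH$ we must also check that $A$ is Hausdorff. Let $q(t)\ne q(t')$. If some
$\phi\in\Phi$ distinguishes $t$ from $t'$, then it descends to $A$ and separates $q(t)$ from
$q(t')$. Otherwise, by ($\mathbf{2}$), $(N_i)_t=(N_i)_{t'}$ for all $i$. Hence there are
$i$, $j$ and $y$ such that $\gamma_{ij}(t,y)$ and $\gamma_{ij}(t',y)$ are both defined and
are different. Then $\bar\gamma_{ij}(-,y)$ is a continuous map from an open subset of $A$ to
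the Hausdorff space $X_1$, with different values at $q(t)$ and $q(t')$.
\end{proof}

\section{Mapping stacks of topological stacks}\label{S:Mapping}

This section contains the proofs of Theorem \ref{T:1} and of the sufficiency in
Theorem \ref{T:2}. In both we verify the hypotheses of Lemma \ref{L:descent}.

\subsection{A shrinking lemma}

The product $T\times Y$ of a paracompact space and an arbitrary space need not be normal, so
its open sets cannot be shrunk in the usual way. The next lemma is a substitute. Its point is
that $\mu$ does not depend on $T$.

\begin{lem}\label{L:shrink}
For every space $Y$ there is an infinite cardinal $\mu\ge|Y|$ with the following property.
Let $T$ be paracompact, let $M\subseteq T\times Y$ be open, and suppose that
$C\times\{y\}\subseteq M$, where $C\subseteq T$ is closed and $y\in Y$. Then there are a set
$\Phi$ of at most $\mu$ continuous functions $T\to[0,1]$ and a $\Phi$-saturated open set $N$
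with $C\times\{y\}\subseteq N\subseteq M$.
\end{lem}

\begin{proof}
Choose maps $u_j\colon K_j\to Y$ from compact spaces such that $\coprod K_j\to Y$ is a quotient
map. Let $\mu$ be an infinite cardinal that bounds the number of triples $(j,k,V)$, where
$k\in K_j$ and $V$ is an open neighborhood of $k$ in $K_j$.

Call a pair $(D,z)$ {\em admissible} if $D\subseteq T$ is closed, $z\in Y$, and
$D\times\{z\}\subseteq M$. Consider an admissible pair $(D,z)$, an index $j$, and a point
$k\in K_j$ with $u_j(k)=z$. For each open neighborhood $V$ of $k$, let $G_V$ be the largest
open subset of $T$ such that $G_V\times u_j(V)\subseteq M$. By ($\mathbf{K2}$), the $G_V$
cover $D$. A partition of unity subordinate to the cover of $T$ by the $G_V$ and
$T\setminus D$ gives continuous functions $\phi_V\colon T\to[0,1]$ such that
\begin{equation}\label{E:partition}
\supp\phi_V\subseteq G_V,\qquad D\subseteq\bigcup_V\{\phi_V>0\}.
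\end{equation}
Fix such functions for each $(D,z,j,k)$. We call the sets $\{\phi_V>0\}\times u_j(V)$, as
$j$, $k$ and $V$ vary, the {\em blocks} of $(D,z)$. We call the pairs $(\supp\phi_V,z')$ with
$z'\in u_j(V)$ its {\em successors}. An admissible pair has at most $\mu$ blocks and at most
$\mu$ successors, and its successors are admissible.

Let $\cP$ be the smallest set of pairs that contains $(C,y)$ and is closed under taking
successors. It is the union of countably many generations, so $|\cP|\le\mu$. Let $\Phi$ consist
of all the functions $\phi_V$ attached to members of $\cP$, and let $N$ be the union of all the
blocks of members of $\cP$. Then $|\Phi|\le\mu$, and $N$ is $\Phi$-saturated. Moreover,
\begin{equation}\label{E:union}
N=\bigcup_{(D,z)\in\cP}D\times\{z\}.
\end{equation}
Indeed, each block of $(D,z)$ is covered by the sets $D'\times\{z'\}$ coming from its
successors, while $D\times\{z\}$ is covered by the blocks of $(D,z)$ by \eqref{E:partition}.
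It follows that $C\times\{y\}\subseteq N\subseteq M$.

It remains to see that $N$ is open. By ($\mathbf{K3}$), it is enough to show that its preimage
in each $T\times K_j$ is open. Let $(t,k)$ lie in this preimage, and put $z=u_j(k)$. By
\eqref{E:union}, there is a pair $(D,z)\in\cP$ with $t\in D$. One of the functions $\phi_V$
chosen for $(D,z,j,k)$ is positive at $t$. Then $\{\phi_V>0\}\times V$ is a neighborhood of
$(t,k)$ whose image is a block, and so lies in $N$.
\end{proof}

\subsection{Arbitrary sources}

\begin{thm}\label{T:para}
Let $\X$ and $\Y$ be topological stacks. There is a map $R\to\Map(\Y,\X)$ from a space to
which every map $T\to\Map(\Y,\X)$ from a paracompact space lifts. Consequently,
$\Map(\Y,\X)$ is paratopological and has a classifying space.
\end{thm}

\begin{proof}
The second sentence of the conclusion follows from the first by Lemma \ref{L:A1} and
Proposition \ref{P:classifying}. Choose atlases $X_0\to\X$ and $Y\to\Y$, and let $\mu$ be the
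cardinal that Lemma \ref{L:shrink} assigns to $Y$. By Lemma \ref{L:small}, it suffices to show
that every family $f\colon T\times Y\to\X$ with $T$ paracompact satisfies the hypotheses of
Lemma \ref{L:descent} for this $\mu$.

\step{Step 1, bounding the size of the cover.}
We apply to each slice $T\times\{y\}$ the familiar device that makes a numerable trivializing
cover countable. Fix $y\in Y$. Cover $T$ by open sets $O$ for which $O\times\{y\}$ lies in an
open subset of $T\times Y$ on which $f$ lifts to $X_0$. Every open cover of a paracompact
space has a $\sigma$-discrete open refinement (\cite{Engelking}, $\S$5.1). So we may take
this cover to be $\bigcup_{n\in\bbN}\mathcal{O}_n$, where the members of each $\mathcal{O}_n$
are pairwise disjoint. For each member $O$ choose an open set $M_O\supseteq O\times\{y\}$ on
which $f$ lifts, and put
$$M_{y,n}=\bigcup_{O\in\mathcal{O}_n}M_O\cap(O\times Y).$$
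This is a disjoint union of open sets on which $f$ lifts, so $f$ lifts on $M_{y,n}$. By
paracompactness, there are closed sets $C_{y,n}\subseteq\bigcup\mathcal{O}_n$, for
$n\in\bbN$, that cover $T$. They satisfy $C_{y,n}\times\{y\}\subseteq M_{y,n}$.

\step{Step 2, saturating the cover.}
Lemma \ref{L:shrink} gives sets $\Phi_{y,n}$ of at most $\mu$ functions and
$\Phi_{y,n}$-saturated open sets $N_{y,n}$ with
$$C_{y,n}\times\{y\}\subseteq N_{y,n}\subseteq M_{y,n}.$$
The $N_{y,n}$, for $(y,n)\in Y\times\bbN$, cover $T\times Y$. There are at most $\mu$ of them,
and $f$ lifts on each. They are all saturated for $\Phi=\bigcup\Phi_{y,n}$, and $|\Phi|\le\mu$.
\end{proof}

\subsection{Quasi-compact sources}

\begin{thm}\label{T:sufficient}
Let $\X$ and $\Y$ be topological stacks. Over $\CG$, assume that $\Y$ is quasi-compact. Over
$\CGH$, assume that $\Y$ has a compact atlas. Then $\Map(\Y,\X)$ is topological.
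\end{thm}

\begin{proof}
Choose atlases $X_0$ and $Y_0$, with $Y_0$ compact in the Hausdorff case. Let $\mu$ be an
infinite cardinal that bounds the number of transports of $Y_0$. Let $f\colon T\times\Y\to\X$
be a family, and let $t\in T$. By Lemmas \ref{L:A1} and \ref{L:small}, it suffices to find an
open neighborhood $W$ of $t$ such that the restriction of $f$ to $W\times Y_0$ satisfies the
hypotheses of Lemma \ref{L:descent}. Cover $T\times Y_0$ by open sets on which $f$ lifts to
$X_0$.

Over $\CG$, Lemma \ref{L:qc} gives finitely many members $N_1,\dots,N_m$ of this cover whose
union $N$ has a full slice $N_t$. Let $W$ be the neighborhood of $t$ given by
Lemma \ref{L:tube}. The open sets $N_i^g$, where $1\le i\le m$ and $g$ is a transport, cover
$W\times Y_0$. There are at most $\mu$ of them. Since $N_i^g\to T\times\Y$ lifts to $N_i$,
the family $f$ lifts to $X_0$ on each of them.

Over $\CGH$ the statement is (\cite{Carchedi}, Theorem 2.8). In our terms, ($\mathbf{K2}$)
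gives a neighborhood $W$ of $t$ and a finite open cover $\{V_i\}$ of $Y_0$ such that $f$ lifts
on each $W\times V_i$, and these sets are saturated for $\Phi=\emptyset$.
\end{proof}

\section{Necessity of the compactness conditions}\label{S:Necessity}

We now prove the converse of Theorem \ref{T:sufficient}. The model is the
Kuratowski--Mr\'owka theorem, which detects compactness of $Y$ from the projections
$T\times Y\to T$. Given $\Y$, we construct a target $\X$. Given a supposed atlas $A$ of
$\Map(\Y,\X)$, we then construct a family that is too large to be locally pulled back from $A$.

\subsection{Bundles that require large covers}\label{SS:large}

Let $\lambda$ be an uncountable cardinal, regarded as a well-ordered set. Let $Z=Z(\lambda)$
be the space whose points are the elements $\alpha\in\lambda$ and the two-element subsets
$\{\alpha,\beta\}\subseteq\lambda$. The latter are isolated. A neighborhood base at $\alpha$
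consists of the cofinite subsets of
$$Z_\alpha=\{\alpha\}\cup\big\{\{\alpha,\beta\}\mid\beta\ne\alpha\big\}$$
that contain $\alpha$. Each $Z_\alpha$ is compact and open, $Z$ is locally compact, and
$\lambda$ is a closed discrete subset of $Z$. (In fact, $Z$ is the space of unordered pairs of
distinct points of $\hat\lambda$.) Two distinct charts $Z_\alpha$ and $Z_\beta$ meet in the
single point $\{\alpha,\beta\}$, and triple intersections are empty.

The next lemma is the standard counting argument behind the non-normality of deleted planks.

\begin{lem}\label{L:free}
Let $\Lambda_0\subseteq\lambda$ be infinite and $\Lambda_1\subseteq\lambda$ uncountable. For
each $\alpha\in\Lambda_0\cup\Lambda_1$, let $O_\alpha$ be a neighborhood of $\alpha$ in $Z$.
Then there are distinct $\alpha\in\Lambda_0$ and $\beta\in\Lambda_1$ with
$\{\alpha,\beta\}\in O_\alpha\cap O_\beta$.
\end{lem}

\begin{proof}
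We may assume that $\Lambda_0$ is countable. The set $F_\alpha$ of those $\beta\neq\alpha$
with $\{\alpha,\beta\}\notin O_\alpha$ is finite. Choose $\beta\in\Lambda_1$ outside the
countable set $\Lambda_0\cup\bigcup_{\alpha\in\Lambda_0}F_\alpha$, and then choose
$\alpha\in\Lambda_0\setminus F_\beta$.
\end{proof}

For an element $g$ of a topological group $G$, let $P_g$ be the $G$-torsor on $Z$ that is
trivial on each $Z_\alpha$ and has transition function $g$ at $\{\alpha,\beta\}$ for
$\alpha<\beta$. A section of $P_g$ over an open set $N$ is thus a collection of continuous
maps $s_\alpha\colon N\cap Z_\alpha\to G$ such that $s_\beta=g\,s_\alpha$ at every point
$\{\alpha,\beta\}\in N$ with $\alpha<\beta$. This torsor will be very far from numerable; for
other examples of non-numerable bundles see \cite{Schroer}.

\begin{lem}\label{L:large}
Let $G$ be Hausdorff and $g\neq1$. Let $\kappa\ge|G|$ be infinite, and let
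$\lambda=\kappa^+$. Then $Z(\lambda)$ cannot be covered by $\kappa$ or fewer open sets over
which $P_g$ is trivial.
\end{lem}

\begin{proof}
Let $(s_\alpha)$ be a section over $N$, and let $c\in G$. Choose an open neighborhood $O$ of
$c$ with $O\cap gO=\emptyset$. Suppose that $s_\alpha(\alpha)=c$ for uncountably many
$\alpha\in N\cap\lambda$. Lemma \ref{L:free}, applied to the neighborhoods $s_\alpha^{-1}(O)$,
gives $\alpha<\beta$ such that both $s_\alpha$ and $s_\beta=g\,s_\alpha$ send
$\{\alpha,\beta\}$ into $O$. This is impossible. Hence $|N\cap\lambda|\le\kappa$, and $\kappa$
such sets $N$ cannot cover $\lambda$.
\end{proof}

Let $L=L(\lambda)$ be the total space of the complex line bundle associated with the
$\{\pm1\}$-torsor $P_{-1}$. It is locally compact. The fiber coordinate $z$ on
$Z_\alpha\times\bbC$ changes sign between charts, so $z^2$ defines a continuous function
$\rho\colon L\to\bbC$. This function has a continuous square root near every point.

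\begin{lem}\label{L:root}
Let $\kappa$ be infinite and $\lambda=\kappa^+$. Then $L$ cannot be covered by $\kappa$ or
fewer open sets on which $\rho$ has a continuous square root.
\end{lem}

\begin{proof}
Let $h$ be a continuous square root of $\rho$ on an open set $N$, and let $N'\subseteq Z$ be
the preimage of $N$ under the zero section. For $x\in N'\cap Z_\alpha$, choose a neighborhood
$O\times\Delta\subseteq N$ of $(x,0)$ in $Z_\alpha\times\bbC$, with $\Delta$ a disk. On
$O\times(\Delta\setminus\{0\})$ the function $h/z$ is continuous with values $\pm1$. It is
independent of $z$, because the punctured disk is connected. So it defines a locally constant
function $s_\alpha$ on $N'\cap Z_\alpha$, and these functions form a section of $P_{-1}$ over
$N'$. Now apply Lemma \ref{L:large}.
\end{proof}

\subsection{Quasi-compactness is necessary}

The following holds over both sites.

\begin{thm}\label{T:necessary1}
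Let $\Y$ be a topological stack that is not quasi-compact. Then there is a topological stack
$\X$ such that $\Map(\Y,\X)$ is not topological.
\end{thm}

\begin{proof}
Let $\pi\colon Y_0\to\Y$ be an atlas. By Lemma \ref{L:qc}, there is an open cover
$\{U_i\}_{i\in I}$ of $Y_0$ no finite subfamily of which has a full union. Put $R=\bbC^I$, and
let $e_i\colon R\to R$ be the map that squares the $i$th coordinate and fixes the others.
Define $\X\subseteq R\times\Y$ to be the image of
$$\coprod_{i\in I}e_i\times\pi|_{U_i}\colon\ \coprod_{i\in I}R\times U_i\to R\times\Y.$$
Suppose that $\Map(\Y,\X)$ has an atlas $A$. Choose an infinite cardinal $\kappa$ that bounds
$|I|$ and $|A\times Y_0|$. Let $L=L(\kappa^+)$ and $T=L^I$.

The morphism $\rho^I\times\id\colon T\times\Y\to R\times\Y$ factors through $\X$. Indeed, a
point $(t,y)\in T\times Y_0$ has $y\in U_i$ for some $i$, and the function $t\mapsto\rho(t_i)$
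has local square roots. Fix $l_0\in L$, and let $t_0\in T$ be the point all of whose
coordinates are $l_0$. On some open neighborhood $W$ of $t_0$, our family is pulled back from
the family over $A$.

The space $A\times Y_0$ is covered by at most $\kappa$ open sets, on each of which the map to
$\X$ lifts to one of the summands $R\times U_i$. Pulling back, we get a cover of $W\times Y_0$
by at most $\kappa$ open sets $N$, each with an index $i(N)$, such that:
\begin{itemize}
\item[$\mathbf{a.}$] the function $(t,y)\mapsto\rho(t_{i(N)})$ has a continuous square root
on $N$;
\item[$\mathbf{b.}$] the composite $N\to Y_0\to\Y$ lifts to $U_{i(N)}$.
\end{itemize}

For a finite set $F\subseteq I$, let $\delta_F\colon L\to T$ send $l$ to the point whose
coordinates are $l_0$ on $F$ and $l$ off $F$. Put $L_F=\delta_F^{-1}(W)$. These open sets
cover $L$. Indeed, for fixed $l$ the subspace $\{l_0,l\}^I\subseteq T$ is compact and has the
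usual product topology, so $\delta_F(l)$ converges to $t_0$ as $F$ increases.

Fix $F$. Since $\bigcup_{i\in F}U_i$ is not full, there is a point $y_F\in Y_0$ that no
transport carries into it. If $N$ contains a point $(t,y_F)$, then restricting the lift in
($\mathbf{b}$) to $\{t\}\times N_t$ gives a transport that carries $y_F$ into $U_{i(N)}$.
Hence $i(N)\notin F$. By ($\mathbf{a}$), it follows that $\rho$ has a continuous square root
on each of the open sets
$$\{l\in L_F\mid(\delta_F(l),y_F)\in N\}.$$
As $F$ and $N$ vary, these sets cover $L$, and there are at most $\kappa$ of them. This
contradicts Lemma \ref{L:root}.
\end{proof}

\subsection{The Hausdorff case}\label{SS:Hausdorff}

In this subsection we work over $\CGH$. We need two auxiliary spaces.

Let $Y_0$ be a space, and let $D$ be the set of its open subsets. A {\bf chain} is an
increasing map $c\colon[0,\delta]\to D$ from a compact interval of ordinals such that
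$c(\gamma)=\bigcup_{\beta<\gamma}c(\beta)$ for every limit ordinal $\gamma\le\delta$. Give $D$
the final topology for all chains. This is a Hausdorff refinement of the Scott topology, and
part ($\mathbf{3}$) below is a variant of the Hofmann--Mislove correspondence. For $y\in Y_0$,
put $\chi_y(O)=0$ if $y\in O$ and $\chi_y(O)=1$ otherwise.

\begin{lem}\label{L:D}
The space $D$ has the following properties.
\begin{itemize}
\item[$\mathbf{1.}$] Each $\chi_y$ is continuous, and $D$ belongs to $\CGH$.
\item[$\mathbf{2.}$] The set $\{(O,y)\mid y\in O\}$ is open in $D\times Y_0$.
\item[$\mathbf{3.}$] If $\W\subseteq D$ is an open neighborhood of the point $Y_0\in D$, then
$K=\bigcap_{O\in\W}\overline{O}$ is a compact subset of $Y_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c$ be a chain. The least $\gamma$ with $y\in c(\gamma)$, if there is one, is zero or a
successor. For such $\gamma$ the interval $[\gamma,\delta]$ is open and closed. So $\chi_y$ is
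continuous, and these functions separate the points of $D$. A set of chains suffices to define
the topology, so $D$ is a quotient of a sum of compact intervals. This proves ($\mathbf{1}$).
The preimage in $[0,\delta]\times Y_0$ of the set in ($\mathbf{2}$) is the union of the open
sets $[\gamma,\delta]\times c(\gamma)$, over those $\gamma$ that are zero or successors. So
($\mathbf{2}$) follows from ($\mathbf{K3}$).

For ($\mathbf{3}$), we first claim that if the union of a family of open sets lies in $\W$,
then so does the union of a finite subfamily. Take a subfamily $\{U_\beta\}_{\beta<\delta}$ of
least cardinality $\delta$ whose union lies in $\W$. Suppose that $\delta$ is infinite. Then
$c(\gamma)=\bigcup_{\beta<\gamma}U_\beta$ is a chain with $c(\delta)\in\W$, and $\delta$ is a
limit ordinal. So $c(\gamma)\in\W$ for some $\gamma<\delta$, contrary to minimality.

Next, $K\subseteq O$ for every $O\in\W$. Indeed, if $y\notin O$, then, as $Y_0$ is Hausdorff,
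$O$ is a union of open sets whose closures miss $y$. Some finite union $O'$ of them lies in
$\W$, and $y\notin\overline{O'}$. Finally, given a cover of the closed set $K$ by open subsets
of $Y_0$, add $Y_0\setminus K$ to it. Some finite union of its members lies in $\W$, and
therefore contains $K$.
\end{proof}

The second space has points that no map to a small Hausdorff space can keep apart. Spaces of
this kind go back to Herrlich \cite{Herrlich}. For a cardinal $\lambda$, put
$$B=[0,1]\times\lambda,\qquad H=\big([-1,0]\times\hat\lambda\big)\cup B
\ \subseteq\ [-1,1]\times\hat\lambda .$$
Refine the subspace topology of $H$ by declaring $B$ closed, and then pass to the compactly
generated topology. Thus $H$ belongs to $\CGH$. The following maps into $H$ are continuous:
\begin{itemize}
\item $s\mapsto(s,\beta)$ on $[-1,1]$, for each $\beta\in\lambda$;
\item $s\mapsto(s,\infty)$ on $[-1,0]$;
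\item $\beta\mapsto(s,\beta)$ on $\hat\lambda$, for each $s<0$.
\end{itemize}
Indeed, their domains are compact, and the preimage of $B$ is $[0,1]$ in the first case and
empty in the others. Put $h_0=(0,\infty)$, and note that $h_0\notin B$. The function
$r(s,\beta)=\max(s,0)$ is continuous on $H$ and vanishes off $B$.

\begin{lem}\label{L:H}
Let $\Omega\subseteq H$ be an open neighborhood of $h_0$. Let $\psi\colon\Omega\to A$ be a
continuous map to a Hausdorff space with $|A|\le\kappa$, where $\kappa$ is infinite. Then
$\psi(0,\beta)=\psi(h_0)$ for all but at most $\kappa$ of the $\beta\in\lambda$ with
$(0,\beta)\in\Omega$.
\end{lem}

\begin{proof}
For large $n$ we have $(-1/n,\infty)\in\Omega$. For such $n$, the map
$\beta\mapsto\psi(-1/n,\beta)$ is defined and continuous on a cofinite neighborhood of $\infty$
in $\hat\lambda$. It takes each value other than $\psi(-1/n,\infty)$ only finitely often. So
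for all $\beta$ outside a set of cardinality at most $\kappa$, we have
$\psi(-1/n,\beta)=\psi(-1/n,\infty)$ for all large $n$. Let $n\to\infty$, and use the
uniqueness of limits in $A$.
\end{proof}

\begin{thm}\label{T:necessary2}
Let $\Y$ be a topological stack over $\CGH$. If $\Map(\Y,\X)$ is topological for every
topological stack $\X$, then $\Y$ has a compact atlas.
\end{thm}

\begin{proof}
By Theorem \ref{T:necessary1}, $\Y$ is quasi-compact. Let $\pi\colon Y_0\to\Y$ be an atlas.
Put
$$R=[0,1]^{Y_0},\qquad E=\{(x,y)\in R\times Y_0\mid x_y=0\},$$
and let $\X$ be the image of $\id\times\pi\colon E\to R\times\Y$. Let $A$ be an atlas of
$\Map(\Y,\X)$, with family $F\colon A\times\Y\to\X$. Let $D$ be as in Lemma \ref{L:D}. Choose
an infinite cardinal $\kappa$ that bounds $|A|$ and $2^{|D|}$, and form $H$ with
$\lambda=\kappa^+$.

\step{Step 1, construction of a family.}
Let $T$ be the smash product obtained from $D\times H$ by collapsing the closed set
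$$\Sigma=(\{Y_0\}\times H)\cup(D\times\{h_0\})$$
to a point $t_0$. We write $[O,h]$ for the image of $(O,h)$ in $T$. The space $T$ is
Hausdorff. Only the separation of $t_0$ from a point $[O,h]\ne t_0$ needs comment. Choose
disjoint open sets $D_1\ni O$ and $D_2\ni Y_0$ in $D$, and disjoint open sets $H_1\ni h$ and
$H_2\ni h_0$ in $H$. Then the images of $D_1\times H_1$ and
$(D_2\times H)\cup(D\times H_2)$ are disjoint open sets that separate the two points.

The functions $\chi_y(O)\,r(h)$ are continuous and vanish on $\Sigma$. They define a
continuous map
$$\xi\colon T\to R,\qquad \xi[O,h]_y=\chi_y(O)\,r(h).$$
By Lemma \ref{L:D} ($\mathbf{2}$), the set
$$\{(O,h,y)\mid h\notin B\text{ or }y\in O\}\subseteq D\times H\times Y_0$$
is open. It contains $\Sigma\times Y_0$, so by ($\mathbf{K3}$) it is the preimage of an open
set $N\subseteq T\times Y_0$. We have $N_{t_0}=Y_0$, and $\xi\times\id$ maps $N$ into $E$. By
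Lemma \ref{L:tube}, there is an open neighborhood $W$ of $t_0$ such that
$\xi\times\id\colon W\times\Y\to R\times\Y$ factors through $\X$.

After shrinking $W$, we may assume that this family is isomorphic to the pullback of $F$ along
a map $\varphi\colon W\to A$. Put $a_0=\varphi(t_0)$.

\step{Step 2, construction of a compact set.}
For $\beta\in\lambda$, the set
$$\W_\beta=\{O\in D\mid[O,(0,\beta)]\in W\}$$
is an open neighborhood of $Y_0$ in $D$. Since $\lambda>\kappa\ge2^{|D|}$, there is a set
$\W$ that equals $\W_\beta$ for more than $\kappa$ values of $\beta$. By Lemma \ref{L:D}
($\mathbf{3}$), the set $K=\bigcap_{O\in\W}\overline O$ is compact.

For $O\in\W$, apply Lemma \ref{L:H} to the map $h\mapsto\varphi[O,h]$ on
$\{h\mid[O,h]\in W\}$. We find an element $\beta=\beta(O)$ such that
\begin{equation}\label{E:collapse}
[O,(0,\beta)]\in W,\qquad\varphi[O,(0,\beta)]=a_0.
\end{equation}

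\step{Step 3, $K\to\Y$ is an atlas.}
Let $y\in Y_0$. On some open neighborhood $M$ of $(a_0,y)$ in $A\times Y_0$, the family $F$
lifts to a map $(x,g)\colon M\to E\subseteq R\times Y_0$. Put $V=M_{a_0}$. Since the pullback
of $F$ is $\xi\times\id$, we have $\pi\circ g(a_0,-)\cong\pi|_V$, and
$$x(\varphi(t),v)=\xi(t)\quad\text{whenever } t\in W\text{ and }(\varphi(t),v)\in M.$$
It is enough to show that $g(a_0,v)\in K$ for all $v\in V$, for then $\pi$ lifts to $K$ on
the neighborhood $V$ of $y$.

Let $v\in V$ and $O\in\W$, and take $\beta$ as in \eqref{E:collapse}. For small $s>0$ the
point $t_s=[O,(s,\beta)]$ lies in $W$, and $\varphi(t_s)\to a_0$ as $s\to0$. So for small
$s>0$ the point $y_s=g(\varphi(t_s),v)$ is defined, and $y_s\to g(a_0,v)$. Since $(x,g)$ takes
its values in $E$,
$$0=\xi(t_s)_{y_s}=\chi_{y_s}(O)\cdot s.$$
Thus $y_s\in O$, and $g(a_0,v)\in\overline O$. As $O\in\W$ was arbitrary, $g(a_0,v)\in K$.
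\end{proof}

\section{Paratopological targets}\label{S:Targets}

In this section we prove the two halves of Theorem \ref{T:3}, over both sites.

\subsection{Existence of a classifying space}

\begin{thm}\label{T:homotopical}
If $\Y$ is topological and $\X$ is paratopological, then $\M=\Map(\Y,\X)$ has a classifying
space.
\end{thm}

\begin{proof}
We first show that $\X(Z)$ has only a set of isomorphism classes, for every space $Z$. Choose
a quotient map $q\colon K\to Z$, with $K$ a sum of compact spaces. Since $K$ is paracompact,
$\X(K)$ coincides with the groupoid of $K$-points of the topological stack $\im(A)$, where $A$
is as in ($\mathbf{A2}$). So there is only a set of isomorphism classes of objects of $\X(K)$
equipped with a descent datum over $K\times_ZK$. Suppose that $x,x'\in\X(Z)$ give isomorphic
objects with descent data. The isomorphism is a map over $Z$ from $K$ to the space
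$\Isom(x,x')$, and it is constant on the fibers of $q$. It therefore descends to $Z$, and
$x\cong x'$. This proves the claim. It follows from the description of families in the proof
of Lemma \ref{L:restriction} that each $\M(T)$ has only a set of isomorphism classes.

The diagonal of $\M$ is representable by Lemma \ref{L:A1}. Let $E\to\M$ be the sum of
representatives of all the maps from disks $\mathbb{D}^n$, $n\ge0$, to $\M$. By
Proposition \ref{P:classifying}, there is a parashrinkable map $B\to\im(E)$ from a space.
Every map $\mathbb{D}^n\to\M$ factors through the full substack $\im(E)$, so
$B\times_{\M}\mathbb{D}^n\to\mathbb{D}^n$ is shrinkable.

Now let $T\to\M$ be any map from a space, and let $p\colon B\times_{\M}T\to T$ be the
projection. The pullback of $p$ to any disk is shrinkable. Hence, given
$d\colon\mathbb{D}^n\to T$ and a lift $e$ of $d|_{\partial\mathbb{D}^n}$, there is a lift of
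$d$ whose restriction to the boundary is fiberwise homotopic to $e$. This implies that $p$ is
a weak equivalence.
\end{proof}

\subsection{A counterexample}\label{SS:counter}

For a space $Z$, let $Z^\star=(\bbN\times Z)\cup\{\infty\}$. Here $\bbN\times Z$ is open and
has its usual topology, and the sets
$$Z^\star_{\ge n}=(\{m\mid m\ge n\}\times Z)\cup\{\infty\}$$
form a neighborhood base at $\infty$. As this base is countable, $Z^\star$ is compactly
generated. It is Hausdorff if $Z$ is.

\begin{lem}\label{L:Y}
There is a map $p\colon\tilde Y\to Y$ in $\CGH$ such that every map from a paracompact space
to $Y$ lifts to $\tilde Y$, but $p$ has no local section at a certain point $\infty\in Y$.
\end{lem}

\begin{proof}
Let $Z=Z(\omega_1)$, as in $\S$\ref{SS:large}, and split $\omega_1$ into two uncountable sets
$\Lambda_0$ and $\Lambda_1$. These are disjoint closed subsets of $Z$. Put
$$\tilde Z=\{(z,u)\in Z\times[0,1]\mid u=0\text{ if }z\in\Lambda_0,\
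u=1\text{ if }z\in\Lambda_1\}.$$
By Lemma \ref{L:free}, $\Lambda_0$ and $\Lambda_1$ have no disjoint neighborhoods, so
$\tilde Z\to Z$ has no section. Hence the induced map $p$ from $\tilde Y=\tilde Z^\star$ to
$Y=Z^\star$ has no section near $\infty$.

Let $P\to Y$ be a map from a paracompact space. The preimage of each $\{n\}\times Z$ is open
and closed, hence normal, and the map lifts on it by Urysohn's lemma. Extend these lifts by
sending the preimage of $\infty$ to $\infty$. The result is continuous, because the basic
neighborhoods of $\infty$ in $\tilde Y$ are the preimages of those in $Y$.
\end{proof}

Let $J=[-1,1]$. Let $\cS(T)$ be the set of maps $T\to J$ that have no section over any
neighborhood of $0$. This condition is stable under precomposition and is local on $T$, so
$\cS$ is a subsheaf of $J$.

\begin{lem}\label{L:S}
The sheaf $\cS$ does not satisfy $(\mathbf{A2})$.
\end{lem}

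\begin{proof}
Suppose that $A\to\cS$ is as in ($\mathbf{A2}$). Let $\kappa$ be an infinite cardinal that
bounds the number of open subsets of $A$. Let $\lambda=\Lambda_+\sqcup\Lambda_-$, where both
parts have cardinality $\kappa^+$. Put $t_0=(\infty,0)$ and
$$T=\{t_0\}\cup(\Lambda_+\times[0,1])\cup(\Lambda_-\times[-1,0])
\ \subseteq\ \hat\lambda\times J,$$
with the usual subspace topology. This space is Hausdorff, and $T\setminus\{t_0\}$ is a sum of
compact intervals. If $t_0$ lies in the closure of a subset of $T\setminus\{t_0\}$, then that
subset contains points $(\alpha_n,s_n)$ with the $\alpha_n$ distinct and $|s_n|<1/n$, and
these converge to $t_0$. So $T$ is compactly generated.

The space $T$ is also paracompact. In any open cover, some member contains a set
$T\cap\big((\hat\lambda\setminus F)\times(-\epsilon,\epsilon)\big)$ with $F\subseteq\lambda$
finite. Take this set together with a finite open refinement of the cover on each interval,
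restricted to $|s|>\epsilon/2$ on the intervals not indexed by $F$. This is a locally finite
refinement.

The projection $T\to J$ belongs to $\cS$. Indeed, a section near $0$ would map a small
interval $(0,\epsilon)$ into one of the intervals indexed by $\Lambda_+$, and so would send
$0$ into $\Lambda_+\times\{0\}$. For the same reason it would send $0$ into
$\Lambda_-\times\{0\}$.

So there is a map $\varphi\colon W\to A$ over $J$, defined on an open neighborhood $W$ of
$t_0$. Each open neighborhood of $\varphi(t_0)$ contains $\varphi(\alpha,0)$ for all but
finitely many $\alpha$. By the choice of $\kappa$, there are $\alpha_\pm\in\Lambda_\pm$ such
that both points $\varphi(\alpha_\pm,0)$ are defined and lie in every neighborhood of
$\varphi(t_0)$. For small $|s|$, define
$$\sigma(s)=\begin{cases}\varphi(\alpha_+,s)&s>0,\\ \varphi(t_0)&s=0,\\
\varphi(\alpha_-,s)&s<0.\end{cases}$$
Then $\sigma$ is a continuous section of $A\to J$ near $0$. This contradicts the fact that
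$A\to J$ belongs to $\cS$.
\end{proof}

\begin{thm}\label{T:counter}
Let $Y$ be as in Lemma \ref{L:Y}. There is a paratopological stack $\X$ such that $\Map(Y,\X)$
is not paratopological.
\end{thm}

\begin{proof}
Let $\X$ be the subsheaf of $J\times Y$ consisting of the maps $(a,b)\colon T\to J\times Y$
with the following property: every point of $T$ has an open neighborhood on which either $a$
belongs to $\cS$ or $b$ lifts to $\tilde Y$. As a subsheaf of a space, $\X$ satisfies
($\mathbf{A1}$). By Lemma \ref{L:Y}, the map $J\times\tilde Y\to\X$ satisfies ($\mathbf{A2}$).

Let $a\colon T\to J$ be a map. We claim that $a\times\id\colon T\times Y\to J\times Y$ belongs
to $\X$ if and only if $a$ belongs to $\cS$. Sufficiency is clear. For necessity, note that
the projection $T\times Y\to Y$ does not lift to $\tilde Y$ near any point $(t,\infty)$. So the
first alternative holds near all these points, and restricting to $T\times\{\infty\}$ shows
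that $a$ belongs to $\cS$. Thus
$$\cS\cong J\times_{\Map(Y,J\times Y)}\Map(Y,\X),$$
where $J\to\Map(Y,J\times Y)$ is adjoint to the identity. If a map $A\to\Map(Y,\X)$ satisfied
($\mathbf{A2}$), then so would its base extension $J\times_{\Map(Y,J\times Y)}A\to\cS$, whose
source is a space. This contradicts Lemma \ref{L:S}.
\end{proof}

\section{An example: principal bundles on a noncompact space}\label{S:Example}

The target in Theorem \ref{T:necessary1} was built from $\Y$. For many sources the classifying
stack $\BG$ of a group is enough. Recall that $\Map(Y,\BG)(T)$ is the groupoid of $G$-torsors
on $T\times Y$.

\begin{thm}\label{T:BG}
Let $G$ be a Hausdorff topological group and $Y$ a space. Suppose that there are continuous
maps $h_n\colon Y\to G$, $n\in\bbN$, none identically $1$, such that every point of $Y$ has a
neighborhood on which $h_n=1$ for all large $n$. Then $\Map(Y,\BG)$ is not topological.
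\end{thm}

\begin{proof}
Suppose that $A$ is an atlas. Choose an infinite cardinal $\kappa$ that bounds $|G|$ and
$|A\times Y|$. Put $Z=Z(\kappa^+)$ and $T=Z^\star$, in the notation of $\S$\ref{SS:large} and
$\S$\ref{SS:counter}.

Let $V_n\subseteq Y$ be the largest open set on which $h_m=1$ for all $m\ge n$. The $V_n$
cover $Y$. Hence $T\times Y$ is covered by the open set
$$\Omega=\bigcup_nZ^\star_{\ge n}\times V_n$$
together with the open sets $\{n\}\times Z_\alpha\times Y$. Define a cocycle on this cover as
follows. For $\alpha<\beta$, the transition function between $\{n\}\times Z_\alpha\times Y$
and $\{n\}\times Z_\beta\times Y$ is $h_n(y)$. All the transition functions that involve
$\Omega$ are $1$. The cocycle identity holds because $h_n(y)=1$ on
$\Omega\cap(\{n\}\times Z\times Y)$. We obtain a $G$-torsor $P$ on $T\times Y$.

The torsor on $A\times Y$ is trivialized by a cover with at most $\kappa$ members. Since $A$
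is an atlas, the same is true of $P$ over $W\times Y$, for some neighborhood $W$ of $\infty$.
Choose $n$ with $\{n\}\times Z\subseteq W$, and choose $y$ with $g=h_n(y)\ne1$. The restriction
of $P$ to $\{n\}\times Z\times\{y\}$ is $P_g$. This contradicts Lemma \ref{L:large}.
\end{proof}

\begin{cor}\label{C:product}
If $G$ is a nontrivial Hausdorff topological group, then $\prod_{\bbN}\BG\cong\Map(\bbN,\BG)$
is not topological. The 2-category of topological stacks does not have countable products, and
it is not cartesian closed.
\end{cor}

\begin{proof}
Fix $g\ne1$, and let $h_n\colon\bbN\to G$ take the value $g$ at $n$ and $1$ elsewhere. This
proves the first statement. Since spaces are topological stacks, the Yoneda lemma shows that a
product or an exponential in the 2-category of topological stacks must agree with the one
computed among all stacks.
\end{proof}

\begin{cor}\label{C:paracompact}
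Let $G$ be a Hausdorff topological group that contains a nonconstant path, such as a Lie group
of positive dimension. Let $Y$ be paracompact. Then $\Map(Y,\BG)$ is topological if and only if
$Y$ is compact.
\end{cor}

\begin{proof}
If $Y$ is compact, apply Theorem \ref{T:sufficient}. Otherwise, take a locally finite
partition of unity subordinate to an open cover with no finite subcover. It has infinitely
many nonzero members. Rescaling and truncating countably many of them gives functions
$\phi_n\colon Y\to[0,1]$ that have locally finite supports and attain the value $1$. Choose a
path $\omega\colon[0,1]\to G$ with $\omega(0)=1\ne\omega(1)$, and apply Theorem \ref{T:BG} to
$h_n=\omega\circ\phi_n$.
\end{proof}

Together these corollaries prove Theorem \ref{T:4}. For instance,
$\Map(\mathbb{R},\mathcal{B}U(1))$ is paratopological but not topological.

\end{document}
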